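\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sym}{\mathfrak{sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symmetry gaps for differential equations are stable under uniform limits}
\author{Claude}
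\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34C14, 53C24; Secondary: 58A30, 35B06, 53C12}
\keywords{Symmetry gap problem, $C^0$-rigidity, semicontinuity, pseudo-product structure}

\begin{abstract}
The symmetries of an ODE are governed by curvature invariants that involve many derivatives of its right-hand side. We prove that the symmetry dimension is nevertheless upper semicontinuous under uniform convergence of the right-hand side, for scalar and vector ODEs of every order $\ge 2$. Hence the symmetry gap is stable in the sup norm, and a smooth uniform limit of trivializable equations is trivializable. Semicontinuity holds more generally for splittings of any Levi-nondegenerate, bracket-generating distribution into integrable subbundles. This includes complete systems of PDEs.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Fix $m,n\ge1$, and let $\cE$ be the system of $m$ ordinary differential equations (ODEs)
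\begin{equation}\label{E:ODE}
\bu^{(n+1)}=\ff(t,\bu,\dot\bu,\ldots,\bu^{(n)}),
\end{equation}
where $\ff$ is smooth on a connected open set $\cU\subset J^n(\R,\R^m)$. We write $\sym(\cE)$ for the Lie algebra of its contact symmetries defined on $\cU$, or of its point symmetries when $n=m=1$. We call $\cE$ \emph{trivializable} if near every point it is equivalent to $\bu^{(n+1)}=0$ under the corresponding transformations.

The symmetry dimension has a maximum $\fM$, attained only by trivializable equations. For all other equations it is at most a smaller number $\fS$, the \emph{submaximal} dimension. Finding $\fS$ is the \emph{symmetry gap} problem. For ODEs it was completed by Kessy and The \cite{KeT}; see Table~\ref{T:gap}.

\begin{table}[h]
\[
\begin{array}{|l|c|c|c|}\hline
\mbox{Equations} & \fM & \fS & \mbox{Reference}\\ \hline\hline
m=1,\ n=1 & 8 & 3 & \mbox{Lie, Tresse; see \cite{Olv}}\\
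m=1,\ n=2 & 10 & 5 & \mbox{\cite{WMQ}}\\
m\ge2,\ n=1 & (m+2)^2-1 & m^2+5 & \mbox{\cite{CDT13,KrT}}\\
m=1,\ n\in\{4,6\} & n+5 & \fM-1 & \mbox{Lie; see \cite{Olv,KeT}}\\
\mbox{all other cases} & m^2+(n+1)m+3 & \fM-2 & \mbox{\cite{KeT}}\\ \hline
\end{array}
\]
\caption{Maximal and submaximal symmetry dimensions of ODEs}\label{T:gap}
\end{table}

We ask whether the gap really separates equations. Can an equation with few symmetries be approximated by equations with many? If the right-hand sides converge with sufficiently many derivatives, the answer is no, because symmetries are the parallel sections of a linear connection built from the canonical Cartan connection \cite{DKM,CDT} and its curvature. However, solutions already depend continuously on $\ff$ in the topology of uniform convergence, and there the curvature is uncontrolled. For example, the equations $u^{(n+1)}=j^{-1}\sin(ju^{(n)})$ converge uniformly to the trivial one, while $\partial^2f/\partial u_n^2$, a fundamental curvature component for $n\ge4$, is unbounded. Our main result is that no control of derivatives is needed.

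\begin{thm}\label{T:main}
Let $\cE_j$ and $\cE$ be smooth ODEs \eqref{E:ODE} on $\cU$, with right-hand sides $\ff_j$ and $\ff$. If $\ff_j\to\ff$ locally uniformly, then
\[
\dim\sym(\cE_j)\le\dim\sym(\cE)\quad\mbox{for all sufficiently large } j.
\]
\end{thm}

Equivalently, there are a compact set $K\subset\cU$ and $\delta>0$ such that changing $\ff$ by less than $\delta$ on $K$ cannot increase the symmetry dimension.

\begin{cor}\label{C:gap}
Give the set of smooth ODEs \eqref{E:ODE} on $\cU$ the topology of locally uniform convergence of $\ff$.
\begin{enumerate}
\item[(a)] Every non-trivializable ODE has a neighbourhood in which all ODEs have symmetry dimension at most $\fS$.
\item[(b)] The trivializable ODEs form a closed set.
\item[(c)] The ODEs without symmetries form an open set.
\end{enumerate}
\end{cor}

In Appendix~\ref{S:osc}, we show that Theorem~\ref{T:main} even holds when the $\ff_j$ are merely locally uniformly bounded and the solutions converge, as happens in averaging.

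The phenomenon is not special to ODEs.

\begin{defn}\label{D:split}
A \emph{split distribution} on a manifold $M$ is a tuple $\cF=(F_1,\ldots,F_r)$ of smooth integrable subbundles of $TM$ whose sum $D=F_1\oplus\cdots\oplus F_r$ is direct. It is \emph{nondegenerate} if $D$ is bracket-generating and the Levi bracket $D\times D\to TM/D$ has trivial kernel at every point. We write $\sym(\cF)$ for the Lie algebra of vector fields preserving every $F_i$. We write $\cF^j\to\cF$ if $F^j_i\to F_i$ locally uniformly as plane fields, for each $i$.
\end{defn}

For $r=2$, these are the nondegenerate pseudo-product structures of Tanaka \cite{Tan}. We do not assume that the symbol is constant.

\begin{thm}\label{T:main2}
Let $\cF^j\to\cF$ be nondegenerate split distributions on a connected manifold $M$, all with the same sum $D$. Then $\sym(\cF)$ is finite-dimensional, and
\[
\dim\sym(\cF^j)\le\dim\sym(\cF)\quad\mbox{for all sufficiently large } j.
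\]
\end{thm}

Besides \eqref{E:ODE}, this applies to ODE systems of mixed orders $\ge2$, and to compatible PDE systems that prescribe all derivatives of a given order $\ge2$. It also applies to integrable Legendrian contact structures on a fixed contact manifold. Finite-dimensionality is known for $r=2$; see \cite{Tan} and, for non-constant symbols, \cite{DZ}.

The proof rests on a compactness theorem for equivalences between \emph{varying} structures. A \emph{topological equivalence} from $\cF$ to $\cF'$ is a homeomorphism $\phi$ onto an open set such that, for each $i$, a path $c$ lies in a leaf of $F_i$ if and only if $\phi\circ c$ lies in a leaf of $F'_i$. Distances refer to fixed Riemannian metrics.

\begin{thm}\label{T:comp}
Let $\cF$, $\cF'$ be nondegenerate split distributions on $M$, $M'$. Let $\phi:M\to M'$ be a homeomorphism onto an open set, and let $W\Subset M$ be open. There is $\eps>0$ with the following property.

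Suppose that $\cF^j\to\cF$ and $\cF'^j\to\cF'$, and that $\phi_j:M\to M'$ is a topological equivalence from $\cF^j$ to $\cF'^j$ within uniform distance $\eps$ of $\phi$. Then a subsequence converges uniformly on $W$ to a smooth open embedding that maps $\cF$ to $\cF'$. If $\cF^j=\cF$ and $\cF'^j=\cF'$ for all $j$, the convergence is in $C^\infty_\loc(W)$.
\end{thm}

Here the sums of the $\cF^j$ may vary, and no equicontinuity is assumed.

Semicontinuity of symmetry is classical for Riemannian metrics on compact manifolds \cite{Ebin}. In weak topologies it is known for Alexandrov spaces \cite{Har}, and Fridman, Ma and Poletsky \cite{FMP} proved it for the automorphism dimension of bounded domains in $\mathbb{C}^n$. In those settings an invariant metric supplies equicontinuity. The symmetries of an ODE preserve no metric in general, and their flows need not be complete. For a fixed parabolic geometry, Frances and Melnick \cite{FM} proved that the automorphism group is closed in the homeomorphism group and that its $C^0$ and $C^\infty$ topologies agree. For constant sequences, Theorem~\ref{T:comp} shows that topological equivalences are smooth. Statements of that kind are known for spacetimes \cite{HKM}, smooth stable planes \cite{Bod} and flag manifolds \cite{KMX}. We know of no earlier form of Theorem~\ref{T:main} or Theorem~\ref{T:main2}.

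Our approach replaces the Cartan connection by the foliations themselves, which do survive uniform limits. In \S\ref{S:comp}, we prove Theorem~\ref{T:comp} from an inequality that is quadratic in the modulus of continuity of $\phi_j$. Improving moduli of continuity by such inequalities is an idea from J\'arai's theory of functional equations \cite{Jar}, and our summation of increments is modelled on \cite{RSS}. In \S\ref{S:flows}, we pass to limits of symmetry flows, normalized by how far they move points; compare \cite{FMP}. In \S\ref{S:dim}, a blow-up excludes flows all of whose orbits are small. The passage to the limit is not known to be linear, so we compare dimensions by means of the Borsuk--Ulam theorem.

\section{Split distributions and their limits}\label{S:split}

\subsection{ODEs as split distributions}\label{S:ODE}

In standard coordinates $(t,\bu_0,\ldots,\bu_n)$ on $\cU$, the ODE \eqref{E:ODE} determines
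\[
E=\big\langle \tfrac{d}{dt}:=\partial_t+\bu_1\partial_{\bu_0}+\cdots+\bu_n\partial_{\bu_{n-1}}+\ff\,\partial_{\bu_n}\big\rangle,\qquad V=\langle\partial_{\bu_n}\rangle .
\]
The vector fields preserving $(E,V)$ are exactly the elements of $\sym(\cE)$; see \cite[Thm.~1]{DKM}. The sum $D=E\oplus V$ is the Cartan distribution, which is bracket-generating and independent of $\ff$. Since $[\partial_{u^a_n},\frac d{dt}]\equiv\partial_{u^a_{n-1}}$ modulo $D$, the pair $(E,V)$ is nondegenerate. Locally uniform convergence $\ff_j\to\ff$ means that $(E_j,V)\to(E,V)$. Thus Theorem~\ref{T:main} is a special case of Theorem~\ref{T:main2}.

\subsection{Adapted balls}\label{S:balls}

Let $\cF$ be nondegenerate, $d=\dim M$ and $p\in M$. Identify a neighbourhood of $p$ with an open subset of $\R^d$. For each $i$, choose coordinates $(\pi_i,\sigma_i)$ centred at $p$ with $F_i=\ker d\pi_i$. The fields $X_{i,a}=\partial/\partial\sigma_i^a$ span $F_i$. Let $T_i^s$ be the time-one flow of $\sum_a s^aX_{i,a}$.

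Suppose that $\cF^j\to\cF$. For large $j$, let $X^j_{i,a}$ be the section of $F^j_i$ with $d\sigma_i^b(X^j_{i,a})=\delta^b_a$. For fixed $i$ and $j$ these fields commute, since $F_i^j$ is integrable. Define $T_i^{s,j}$ from them as above, and put $\pi_i^j(x)=\pi_i(T_i^{-\sigma_i(x),j}x)$. We have $X^j_{i,a}\to X_{i,a}$ uniformly. Gronwall's inequality, which needs only the Lipschitz constants of the limit fields, gives
\begin{equation}\label{E:conv}
T_i^{s,j}\to T_i^s,\qquad \pi_i^j\to\pi_i\qquad\mbox{uniformly.}
\end{equation}
This holds on a Euclidean ball $U$ about $p$ and for all sufficiently small $s$, including all differences of values of $\sigma_i$ on $U$. We call $U$ an \emph{adapted ball}. Its size depends only on $\cF$ and the charts.

For large $j$, the map $\pi_i^j$ is a smooth submersion on $U$ with kernel $F_i^j$. Points $x,y\in U$ have the same image under $\pi_i^j$ if and only if $y=T_i^{s,j}x$ with $s=\sigma_i(y)-\sigma_i(x)$.

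Throughout, $o(1)$ tends to zero as $j\to\infty$, uniformly in the points concerned. Constants $C,c>0$ do not depend on the sequences. For instance, \eqref{E:conv} gives
\begin{equation}\label{E:lip}
|T_i^{s,j}x-T_i^{s,j}y|\le C|x-y|+o(1).
\end{equation}
In \S\S\ref{S:split}--\ref{S:flows}, convergence of the structures is used only through \eqref{E:conv}.

\subsection{Quantitative nondegeneracy}

We need each half of nondegeneracy in a quantitative form. The first is a version of the ball-box theorem.

\begin{lem}\label{L:access}
If $U$ is small enough, there are $N,\kappa\ge1$ and $C,\lambda_0>0$ with the following property. For each $0<\lambda\le\lambda_0$ and all large $j$, any $z\in U$ can be taken to any $y$ with $|y-z|\le\lambda$ by a composition of at most $N$ maps $T_i^{s,j}$ with $|s|\le C\lambda^{1/\kappa}$.
\end{lem}

\begin{proof}
Choose iterated brackets $Y_1,\ldots,Y_d$ of the $X_{i,a}$, of lengths $\kappa_b\le\kappa$, that form a basis at $p$. A linear change of coordinates only affects constants, so assume that this is the standard basis. For $\tau\ge0$, let $\Psi_b^\tau$ be the group commutator of flows corresponding to $Y_b$, each flow being taken for time $\tau^{1/\kappa_b}$. Let $\Psi_b^{-\tau}$ be its inverse. Then
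\[
\Psi_b^\tau(z)=z+\tau Y_b(z)+O(|\tau|^{1+1/\kappa}).
\]
For $\tau\in\R^d$, put $\Psi^\tau=\Psi_1^{\tau_1}\circ\cdots\circ\Psi_d^{\tau_d}$. If $U$ and $\tau$ are small, then $|\Psi^\tau(z)-z-\tau|\le|\tau|/4$.

Define $\Psi^{\tau,j}$ by the same formula, using the $X^j_{i,a}$. By \eqref{E:conv}, we have $|\Psi^{\tau,j}(z)-z-\tau|\le\lambda$ for $|\tau|\le2\lambda$ and large $j$. So $\tau\mapsto\tau+y-\Psi^{\tau,j}(z)$ maps the ball $|\tau|\le2\lambda$ continuously into itself. At a fixed point, $\Psi^{\tau,j}(z)=y$.
\end{proof}

Choose a vector-valued one-form $\alpha$ near $p$ with kernel $D$. Since $\alpha$ annihilates every $F_i$, there are smooth matrix-valued functions $\beta_i$ with
\[
\alpha=\beta_i\,d\pi_i\qquad(i=1,\ldots,r).
\]
The next lemma says that every tangent vector becomes transverse to $D$ after transport along a suitable leaf.

\begin{lem}\label{L:obs}
If $U$ is small enough, there is $c>0$ such that, for $y\in U$, $v\in\R^d$ and all small $\delta>0$,
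\[
\max\big|\beta_i(T_i^sy)\,d\pi_i(y)\,v\big|\ge c\,\delta\,|v| .
\]
The maximum is over all $i$ and all $s=\pm\delta e_a$, where the $e_a$ are the standard basis vectors.
\end{lem}

\begin{proof}
Since $\pi_i\circ T_i^s=\pi_i$, for $s=\pm\delta e_a$ we have
\[
\beta_i(T_i^sy)\,d\pi_i(y)\,v=((T_i^s)^*\alpha)(v)=\alpha(v)\pm\delta\,d\alpha(X_{i,a},v)+O(\delta^2|v|).
\]
Nondegeneracy of the Levi bracket gives $|\alpha(v)|+\sum_{i,a}|d\alpha(X_{i,a},v)|\ge c|v|$. The claim follows because $\max_\pm|A\pm\delta B|\ge\max(|A|,\delta|B|)$.
\end{proof}

\section{A compactness theorem for equivalences}\label{S:comp}

\subsection{A quadratic inequality}\label{S:quad}

We keep the notation of Theorem~\ref{T:comp} and fix $p\in M$. Use coordinates with $p=0$ and $\phi(p)=0$. Choose adapted balls $U,U'$ with $\phi(\overline U)\subset U'$, such that Lemma~\ref{L:access} holds on $U$ and Lemma~\ref{L:obs} on $U'$. In this section, $\alpha$ and $\beta_i$ refer to $\cF'$.

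Let $B\subset U$ be a closed ball about $0$. We take it so small that the paths $T_i^{\tau u}x$, for $0\le\tau\le1$, $x,y\in B$ and $u=\sigma_i(y)-\sigma_i(x)$, stay in $\frac12U$. Rescale the target coordinates so that $B'=\{|y|\le4\}$ lies in $\phi(\operatorname{int}B)$.

For small $\eps$, we have $\phi_j(U)\subset U'$, $\phi_j(0)\in B'$ and $\phi_j(\partial B)\cap B'=\emptyset$. As $B'$ is connected, it follows that
\begin{equation}\label{E:cover}
B'\subset\phi_j(B).
\end{equation}
For $1\le R\le3$ and $h>0$, define the asymptotic modulus of continuity
\[
\Omega_R(h)=\limsup_{j\to\infty}\ \sup\big\{|\phi_j(\tilde x)-\phi_j(x)| : x,\tilde x\in U,\ |\phi_j(x)|\le R,\ |\tilde x-x|\le h\big\}.
\]
It is nondecreasing in $R$ and $h$, and bounded by the diameter of $U'$.

\begin{lem}\label{L:quad}
There are $C\ge2$ and $\lambda_0\in(0,1)$, independent of $\eps$ and of the sequences, such that
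\begin{equation}\label{E:quad}
\Omega_R(h)\le\frac C\delta\Big(\Omega_{R+\delta}(C\lambda^{1/\kappa})\,\Omega_{R+\delta}(Ch)+\frac h\lambda\Big)
\end{equation}
whenever $1\le R<R+\delta\le3$ and $0<h\le\lambda\le\lambda_0$.
\end{lem}

\begin{proof}
Let $C_1\ge1$ be a constant, fixed in Step 2, and put
\[
\omega_0=\Omega_{R+\delta}(C_1h),\qquad\omega_1=\Omega_{R+\delta}(C_1\lambda^{1/\kappa}).
\]
Then $\Omega_R(h)\le\omega_0\le\omega_1$, so \eqref{E:quad} is trivial if $\omega_1\ge\delta/2$. Assume that $\omega_1<\delta/2$. For small $\lambda_0$, all source paths below lie in $U$.

We write $y'=\phi_j(y)$ for points $y\in U$. Take $x,\tilde x\in U$ with $|x'|\le R$ and $|\tilde x-x|\le h$, and put $\Delta=\tilde x'-x'$. Then $x\in B$ by \eqref{E:cover}, and $|\Delta|\le\omega_0+o(1)$.

\smallskip\noindent\emph{Step 1: making the increment transverse.}
By Lemma~\ref{L:obs}, there are $i$, $s$ and a unit covector $\ell$ such that the path $T_i'^{\,\tau s}x'$, $0\le\tau\le1$, has length at most $\delta/4$ and its endpoint $z_*$ satisfies
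\begin{equation}\label{E:detect}
\ell\,\beta_i(z_*)\,d\pi'_i(x')\,\Delta\ge c\,\delta|\Delta| .
\end{equation}
Define a constant covector and $r$ functions by
\[
\zeta=\ell\,\alpha(z_*),\qquad\theta_l=\ell\,\beta_l(z_*)\,\pi'_l\quad(l=1,\ldots,r).
\]
The $\theta_l$ are bounded in $C^2(U')$, and $d\theta_l(z_*)=\zeta$ for \emph{every} $l$. For a pair of source points, write
\[
\theta_l[y,\tilde y]=\theta_l(\tilde y')-\theta_l(y'),\qquad\zeta[y,\tilde y]=\zeta(\tilde y'-y').
\]

The path $T_i'^{\,\tau s,j}x'$ lies in $B'$. By \eqref{E:cover}, it is the image of a path in $B$ that lies in a leaf of $F_i^j$. So it ends at $z'=z_*+o(1)$, where $z=T_i^{u,j}x\in B$ for some $u$. Put $\tilde z=T_i^{u,j}\tilde x$. By \eqref{E:lip}, $|\tilde z-z|\le Ch+o(1)$. We use two facts.
\begin{enumerate}
\item[(i)] Applying a map $T_l^{v,j}$ to both $y$ and $\tilde y$ changes $\theta_l[y,\tilde y]$ by $o(1)$. Indeed, $\pi_l'^j\circ\phi_j$ is constant along both paths, and $\pi_l'^j\to\pi'_l$.
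\item[(ii)] If $|y-z|\le C_1\lambda^{1/\kappa}$ and $|\tilde y-y|\le C_1h$, then
\[
\theta_l[y,\tilde y]=\zeta[y,\tilde y]+O(\omega_0\omega_1)+o(1).
\]
Indeed, $|y'-z_*|\le\omega_1+o(1)$. Hence $|y'|\le R+\delta$ for large $j$, and so $|\tilde y'-y'|\le\omega_0+o(1)$. Now apply the mean value theorem to $\theta_l-\zeta$.
\end{enumerate}
By \eqref{E:detect} and Taylor's formula, $\theta_i[x,\tilde x]\ge c\,\delta|\Delta|-C\omega_0^2-o(1)$. Together with (i) and (ii), this gives
\begin{equation}\label{E:w}
w:=\zeta[z,\tilde z]\ge c\,\delta|\Delta|-C\omega_0\omega_1-o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: transporting the increment.}
Let $|y-z|\le\lambda$. Take $z$ to $y$ by at most $N$ maps as in Lemma~\ref{L:access}. Apply the same maps to $\tilde z$, and call the result $\tilde y$. By \eqref{E:lip}, we can fix $C_1$ so that, for large $j$, every intermediate pair satisfies the hypotheses of (ii). Using (i) and (ii) at each step, we get
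\begin{equation}\label{E:spread}
|\tilde y-y|\le C_1h,\qquad\zeta[y,\tilde y]\ge w-C\omega_0\omega_1-o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: summing the increments.}
Put $q=\lceil\lambda/(C_1h)\rceil$, $y_0=z$ and $y_{\nu+1}=\tilde y_\nu$ for $0\le\nu<q$. This is allowed, since $|y_\nu-z|\le\nu C_1h\le\lambda$ for $\nu<q$. Summing \eqref{E:spread} gives
\[
q\big(w-C\omega_0\omega_1-o(1)\big)\le\zeta(y_q'-y_0')\le C .
\]
Thus $w\le C\omega_0\omega_1+Ch/\lambda+o(1)$. Combine this with \eqref{E:w}, take the supremum over $x,\tilde x$, and let $j\to\infty$.
\end{proof}

\subsection{The Lipschitz bound}

\begin{prop}\label{P:lip}
There are $\eps,L>0$, independent of the sequences, such that $\Omega_1(h)\le Lh$ for all $h>0$.
\end{prop}

\begin{proof}
We iterate \eqref{E:quad} twice. The first iteration gives a weak modulus of continuity, which the second improves to a linear one.

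Put $\vartheta=1/(4\kappa)$ and $b(R,h)=\Omega_R(h)+h$. Taking $\lambda=h^{1/2}$ in \eqref{E:quad} shows that, for small $h_0$ and all $h\le h_0$,
\[
b(R,h)\le\frac{2C}{\delta}\,b(R+\delta,h^\vartheta)^2 .
\]
Let $h_\nu=h_0^{(4\kappa)^\nu}$ and $a_\nu=2^{\nu+3}C\,b(2+2^{-\nu},h_\nu)$. The last inequality says that $a_{\nu+1}\le a_\nu^2$. Now $\Omega_3(h_0)$ is at most $C'\eps$ plus the modulus of continuity of $\phi|_{\overline U}$ at $h_0$, where $C'$ depends only on the target chart. So we can fix $h_0$ and $\eps$ with $a_0\le\frac12$. Then $\Omega_2(h_\nu)\le2^{-2^\nu}$. By monotonicity,
\begin{equation}\label{E:weak}
\Omega_2(h)\le\exp\big(-c(\log1/h)^\gamma\big)\quad\mbox{for } h\le h_0,\qquad\gamma=\frac{\log2}{\log4\kappa}.
\end{equation}

For $\nu\ge1$, put $\delta_\nu=1/(2\nu^2)$ and $\lambda_\nu=2^{-\nu}\lambda_*$. Let $R_1=1$ and $R_{\nu+1}=R_\nu+\delta_\nu$, so that $R_\nu<2$. By \eqref{E:weak}, we can choose $\lambda_*\le\lambda_0$ so small that
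\[
\frac{C}{\delta_\nu}\,\Omega_2(C\lambda_\nu^{1/\kappa})\le\frac1{4C}\qquad\mbox{for all }\nu\ge1 .
\]
For a suitable constant $C_*$ and all $h>0$, it follows that
\[
\Omega_{R_\nu}(h)\le\frac1{4C}\,\Omega_{R_{\nu+1}}(Ch)+C_*\nu^22^\nu h .
\]
For $h\le\lambda_\nu$ this is \eqref{E:quad}, and for $h>\lambda_\nu$ it holds because $\Omega$ is bounded. Iterating, and again using boundedness of $\Omega$, we obtain
\[
\Omega_1(h)\le C_*h\sum_{\nu\ge1}\nu^22^\nu4^{1-\nu}=:Lh .\qedhere
\]
\end{proof}

\subsection{Smoothness}

We use two standard facts about the Sobolev spaces $H^\mu_\loc$, $\mu\ge0$. Each comes with the corresponding estimates.
\begin{enumerate}
\item[(S1)] The space $H^\mu_\loc\cap L^\infty_\loc$ is closed under products, composition with smooth functions, and pullback by diffeomorphisms \cite[Ch.~2]{Tay}.
\item[(S2)] Suppose that brackets of bounded length of sections of $D$ span $TM$. Then there is $\mu_0\in(0,1]$ such that, if $g$ and $Xg$ lie in $H^\mu_\loc$ for all $X\in\Gamma(D)$, then $g\in H^{\mu+\mu_0}_\loc$. For $\mu=0$ this is the subelliptic estimate of \cite{Hor,Kohn}. The general case follows by applying a properly supported elliptic operator of order $\mu$.
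\end{enumerate}

\begin{prop}\label{P:smooth}
A locally Lipschitz topological equivalence $\psi$ from $\cF$ to $\cF'$ is smooth. If topological equivalences $\psi_j$ from $\cF$ to $\cF'$, with locally uniform Lipschitz constants, converge locally uniformly to $\psi$, then they converge in $C^\infty_\loc$.
\end{prop}

\begin{proof}
The statement is local, so we may assume the hypothesis of (S2). The form $\psi^*\alpha$ has locally bounded coefficients and annihilates $D$. Also $d\psi^*\alpha=\psi^*d\alpha$ as distributions, by mollification. Hence
\begin{equation}\label{E:Lie}
\cL_X\psi^*\alpha=\iota_X\psi^*d\alpha\qquad\mbox{for } X\in\Gamma(D).
\end{equation}

Next we recover $d\psi$ from $\psi^*\alpha$. Fix $p$, with adapted balls about $p$ and $\psi(p)$. By Lemma~\ref{L:obs}, there are indices $i_b$, covectors $\ell_b$ and points $q_b=T_{i_b}'^{\,s_b}\psi(p)$, for $1\le b\le d$ and with $s_b$ as small as we like, such that the covectors $\ell_b\,\beta_{i_b}(q_b)\,d\pi'_{i_b}(\psi(p))$ form a basis. Since $\psi$ is a topological equivalence, $q_b=\psi(g_b(p))$ for some map $g_b=T_{i_b}^{u_b}$. Near $p$ we have $\pi'_{i_b}\circ\psi\circ g_b=\pi'_{i_b}\circ\psi$. Therefore, almost everywhere near $p$,
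\[
g_b^*\psi^*(\ell_b\alpha)=\ell_b\,\beta_{i_b}(\psi\circ g_b)\,d\pi'_{i_b}(\psi)\,d\psi .
\]
The coefficient matrix on the right is continuous, and invertible at $p$. So near $p$,
\begin{equation}\label{E:recover}
d\psi=\mathcal A(\psi,\psi\circ g_1,\ldots,\psi\circ g_d)\cdot\big(g_b^*\psi^*(\ell_b\alpha)\big)_{b=1}^d
\end{equation}
for a smooth matrix-valued function $\mathcal A$.

Suppose that $d\psi\in H^\mu_\loc$ everywhere, as is true for $\mu=0$. By (S1) and \eqref{E:Lie}, the coefficients of $\psi^*\alpha$ and their derivatives along $D$ lie in $H^\mu_\loc$. By (S2), $\psi^*\alpha\in H^{\mu+\mu_0}_\loc$. Since $\psi\in H^{\mu+1}_\loc$, (S1) and \eqref{E:recover} give $d\psi\in H^{\mu+\mu_0}_\loc$. By induction, $\psi$ is smooth.

For large $j$, equation \eqref{E:recover} holds for $\psi_j$ with the same $g_b$ and $\mathcal A$, on a fixed neighbourhood of $p$. The induction then bounds the $\psi_j$ in every $H^\mu_\loc$, which proves the second claim.
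\end{proof}

\subsection{Proof of Theorem~\ref{T:comp}}

Choose open sets $W\Subset W_1\Subset W_2\Subset M$. Apply Proposition~\ref{P:lip} at finitely many points. For small $\eps$, the $\phi_j$ are then asymptotically Lipschitz on neighbourhoods that cover $\overline{W_2}$. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly on $W_2$ to a locally Lipschitz map $\psi$. Passing to the limit in
\[
\pi_i'^j(\phi_j(T_i^{s,j}x))=\pi_i'^j(\phi_j(x))
\]
shows that $\psi$ maps paths in leaves of $F_i$ to paths in leaves of $F_i'$.

The argument for \eqref{E:cover}, applied to small balls, shows that $\phi_j^{-1}$ is defined on $\phi(W_2)$. It also shows that $\phi_j^{-1}$ is as close to $\phi^{-1}$ there as we like, once $\eps$ is small. So a further subsequence of the $\phi_j^{-1}$ converges uniformly on $\phi(W_1)$ to a locally Lipschitz map $\psi^-$, which also preserves paths in leaves. For small $\eps$, we have $\psi^-\circ\psi=\id$ on $W$. By invariance of domain, $\psi|_W$ is a topological equivalence. By Proposition~\ref{P:smooth}, it and its inverse are smooth.

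If the structures do not depend on $j$, apply Proposition~\ref{P:lip} to each $\phi_j$, viewed as a constant sequence. This gives uniform Lipschitz constants, and Proposition~\ref{P:smooth} gives convergence in $C^\infty_\loc(W)$. \qed

\medskip
We will use the following form of the theorem. Differences and derivatives of maps near the identity are computed in finitely many fixed charts covering $\overline W$.

\begin{cor}\label{C:K}
Let $W_1\Subset W\Subset M$ be open and $\eta>0$. For all small $\eps>0$, there is a set $\cK$ of smooth maps $W_1\to M$ preserving $\cF$, with the following properties.
\begin{enumerate}
\item[(a)] $\cK$ is bounded in $C^\infty(W_1)$, and $|d\psi-I|\le\eta$ for all $\psi\in\cK$.
\item[(b)] If $\cF^j\to\cF$, and $\phi_j:W\to M$ are open embeddings that preserve $\cF^j$ and move points by at most $\eps$, then a subsequence converges uniformly on $W_1$ to an element of $\cK$.
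\end{enumerate}
\end{cor}

\begin{proof}
Choose $W_1\Subset W_2\Subset W_3\Subset W$. Let $\cK$ consist of the restrictions to $W_1$ of all open embeddings $W_3\to M$ that preserve $\cF$ and move points by at most $\eps$. Theorem~\ref{T:comp}, with $\phi$ the inclusion of $W$, gives (b). Apply the theorem again to $W_2\Subset W_3$, with constant structures. Every sequence in $\cK$ then has a subsequence that converges with all derivatives on $W_1$, so $\cK$ is bounded. If $\eps\to0$ along the sequence, the limit is the identity. This gives the bound on $d\psi-I$ for small $\eps$.
\end{proof}

\section{Limits of symmetry flows}\label{S:flows}

In this section, $M$ is connected, $\cF$ is nondegenerate and $\cF^j\to\cF$. We consider symmetries $\xi_j\in\sym(\cF^j)$ with flows $\phi_j^t$. Fix nonempty open sets $W_0\Subset W\Subset M$. A flow is \emph{$\eps$-small on} an interval $J$ if it is defined on $J\times\overline W$ and moves each point of $\overline W$ by at most $\eps$ at all times in $J$. We always take $\eps$ so small that the closed $\eps$-neighbourhood of $\overline W$ is compact.

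\subsection{The limiting symmetry}

\begin{prop}\label{P:flow}
Let $0<\eta\le\frac12$. There is $\eps>0$, independent of $\cF^j$ and $\xi_j$, with the following properties.
\begin{enumerate}
\item[(a)] If the flows are $\eps$-small on $\R$, then $\phi_j^t\to\id$ uniformly on $\R\times W_0$.
\item[(b)] Suppose that the flows are $\eps$-small on $[-1,1]$. Then, along a subsequence, $\phi_j^{\pm1}$ converge uniformly on $W_0$ to maps $\psi^{\pm1}$, and there is $\xi\in\sym(\cF|_{W_0})$ with
\begin{equation}\label{E:xi}
|\psi^1(x)-\psi^{-1}(x)-2\xi(x)|\le2\eta\,|\xi(x)|\qquad(x\in W_0).
\end{equation}
If $\xi=0$, then $\phi_j^t\to\id$ uniformly on $[-1,1]\times W_0$ along this subsequence.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $W_0\Subset W_1\Subset W$. Take $\eps$ and $\cK$ from Corollary~\ref{C:K}, with $\eps$ small compared with the charts and with the distance from $W_0$ to $\partial W_1$. Suppose that $\psi,\psi_0,\ldots,\psi_N\in\cK$ satisfy $\psi_{\nu+1}=\psi_\nu\circ\psi$ on $W_0$. As in \cite{BM}, a telescoping sum gives, on $W_0$,
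\begin{equation}\label{E:BM}
\psi_N-\psi_0=N\,A\,(\psi-\id),\qquad A(x)=\frac1N\sum_{\nu=0}^{N-1}\int_0^1d\psi_\nu\big(x+\tau(\psi(x)-x)\big)\,d\tau .
\end{equation}
Here $|A-I|\le\eta$, and $A$ is bounded in $C^\infty$ independently of $N$.

Suppose that the flows are $\eps$-small on the interval from $0$ to $Nt_j$. Apply \eqref{E:BM} to subsequential limits $\psi_\nu$ of $\phi_j^{\nu t_j}$. We find that every subsequential limit $\psi$ of $\phi_j^{t_j}$ satisfies
\begin{equation}\label{E:1/N}
|\psi-\id|\le C/N\quad\mbox{on } W_0 .
\end{equation}
In case (a), this holds for all $N$ and all sequences $t_j$, which proves (a).

For (b), pass to a subsequence along which $\phi_j^t\to\psi^t\in\cK$ for every dyadic $t\in[-1,1]$. By \eqref{E:BM}, the maps
\[
N(\psi^{1/N}-\id)=A^{-1}(\psi^1-\id),\qquad N=2,4,8,\ldots,
\]
are bounded in $C^\infty(W_0)$. Along a subsequence of the $N$, they converge in $C^\infty_\loc$ to a vector field $\xi$. Each $\psi^{1/N}=\id+N^{-1}\xi+o(N^{-1})$ preserves $\cF$, so $\xi\in\sym(\cF|_{W_0})$. Applying \eqref{E:BM} with $\psi=\psi^{1/N}$ and letting $N\to\infty$ gives
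\[
|\psi^{t}-\psi^{t'}-(t-t')\xi|\le\eta\,|t-t'|\,|\xi|\quad\mbox{on } W_0
\]
for all dyadic $t,t'\in[-1,1]$. In particular, \eqref{E:xi} holds.

If $\xi=0$, then $\psi^{t'}=\id$ on $W_0$ for all dyadic $t'$. Let $t_j\to t_*$ in $[-1,1]$, and choose a dyadic $t'$ with $|t_*-t'|<1/N$. Since $\phi_j^{t_j}=\phi_j^{t_j-t'}\circ\phi_j^{t'}$, every limit of $\phi_j^{t_j}$ on $W_0$ is a limit of $\phi_j^{t_j-t'}$. It therefore satisfies \eqref{E:1/N}. As $N$ is arbitrary, it is the identity.
\end{proof}

\subsection{Propagation of smallness}

A priori, the displacement of $\phi_j^t$ could concentrate near $\partial W$ and vanish in the limit on $W_0$. We now exclude this.

\begin{prop}\label{P:prop}
Suppose that $\phi_j^t\to\id$ uniformly for $|t|\le1$ on some nonempty open set. Then, on each compact subset of $M$, the flows are defined for $|t|\le1$ and large $j$, and they converge uniformly to the identity.
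\end{prop}

\begin{proof}
Let $Z$ be the open set of points near which this convergence holds. We show that if $p$ is a limit of points of $Z$ within its local $F_i$-leaf, then $p\in Z$. It follows that $Z$ is a union of $F_i$-leaves for every $i$, so $Z=M$ by the Chow--Rashevskii theorem.

Let $U$ be an adapted ball about $p$. Choose a smaller open ball $Q$ about $p$ such that, for large $j$ and each $l$, points of $Q$ with the same $\pi_l^j$ are joined by a path in $U$ tangent to $F_l^j$. The function $d\pi_l^j(\xi_j)$ is constant along such paths, so $\xi_j|_Q$ is projectable under $\pi_l^j$. Uniqueness for the projected flow gives:
\begin{equation}\label{E:proj}
\pi_l^j(x)=\pi_l^j(y)\ \Longrightarrow\ \pi_l^j(\phi_j^tx)=\pi_l^j(\phi_j^ty),\ \mbox{ while both trajectories stay in } Q .
\end{equation}
Choose a point $T_i^up\in Z\cap Q$, and apply \eqref{E:proj} with $l=i$ and $y=T_i^{u,j}x$. We obtain a neighbourhood $Q_0\subset Q$ of $p$ such that, for $x\in Q_0$ and $|t|\le1$,
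\begin{equation}\label{E:fix}
\pi_i(\phi_j^tx)=\pi_i(x)+o(1),\quad\mbox{while the trajectory of $x$ stays in } Q .
\end{equation}

Fix a small $\delta>0$. List all pairs $(l,\pm\delta e_a)$ with $l\ne i$ as $(l_b,s_b)$. We may assume that the points $p_b=T_{l_b}^{s_b}p$ lie in the interior of $Q_0$. Let $\mathcal R$ be the manifold of tuples $(x,(y_b)_b)$ of points of $Q$ with $\pi_{l_b}(y_b)=\pi_{l_b}(x)$ for all $b$. We claim that
\[
\Pi(x,(y_b)_b)=\big(\pi_i(x),(\pi_i(y_b))_b\big)
\]
is an immersion of $\mathcal R$ at $\mathbf p=(p,(p_b)_b)$. A vector $(\dot x,(\dot y_b)_b)$ in the kernel has all its components in $F_i\subset D$. Hence
\[
\beta_{l_b}(p_b)\,d\pi_{l_b}(p)\,\dot x=\beta_{l_b}(p_b)\,d\pi_{l_b}(p_b)\,\dot y_b=\alpha(\dot y_b)=0 .
\]
Also $d\pi_i(p)\dot x=0$, so Lemma~\ref{L:obs} gives $\dot x=0$. Then $\dot y_b\in F_i\cap F_{l_b}=0$, which proves the claim.

Choose $\varrho>0$ such that the closed $2\varrho$-ball about $\mathbf p$ consists of tuples of points of $Q_0$, and $\Pi$ is injective on its intersection with $\mathcal R$. For $x$ in a small neighbourhood of $p$ and large $j$, the tuple $(x,(T_{l_b}^{s_b,j}x)_b)$ lies within $\varrho$ of $\mathbf p$.

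Suppose that the flows do not converge to the identity on this neighbourhood. Then there is $\varrho'\in(0,\varrho]$ such that, for infinitely many $j$, some such tuple is moved by exactly $\varrho'$ at a first time $t_j\in[-1,1]$. Pass to limits of the initial and the moved tuples. By \eqref{E:proj}, both limits lie in $\mathcal R$. By \eqref{E:fix}, they have the same image under $\Pi$. They are at distance $\varrho'>0$, a contradiction. Thus $p\in Z$.
\end{proof}

\begin{cor}\label{C:finite}
A symmetry of $\cF$ that vanishes on a nonempty open set is zero. Moreover, $\sym(\cF)$ is finite-dimensional.
\end{cor}

\begin{proof}
The first claim is Proposition~\ref{P:prop} for a constant sequence. Take $\eps$ from Proposition~\ref{P:flow}, with $\eta=\frac12$. By part (a) of that proposition and the first claim, no nonzero symmetry of $\cF$ has a flow that is $\eps$-small on $\R$.

Suppose that $\sym(\cF)$ is infinite-dimensional, and let $z_1,z_2,\ldots$ be dense in $W_0$. Choose symmetries $\xi_j\neq0$ vanishing at $z_1,\ldots,z_j$. Scale them so that the largest displacement on $[-1,1]\times\overline W$ is exactly $\eps$. By \eqref{E:xi}, the limiting symmetry vanishes at every $z_a$, so it is zero. Propositions~\ref{P:flow}(b) and~\ref{P:prop} now force the displacement on $\overline W$ to tend to zero along a subsequence, a contradiction.
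\end{proof}

\section{Symmetry dimensions of limits}\label{S:dim}

From now on, all the $\cF^j$ have the same sum $D$ as $\cF$. In particular, Corollary~\ref{C:finite} applies to each of them.

\subsection{Exclusion of small orbits}

Proposition~\ref{P:flow}(a) still allows nonzero symmetries $\xi_j$ whose orbits shrink to points as $j\to\infty$. These would be invisible in the limit. We exclude them by blowing up.

We use the nilpotent approximation \cite[\S5]{Bel} in the following form. Let $p$ be a \emph{regular} point of $D$, meaning that the weak derived flag has constant ranks near $p$. Such points form an open dense set. There are local coordinates centred at $p$ and dilations
\[
\Lambda_\rho(z)=(\rho^{w_1}z_1,\ldots,\rho^{w_d}z_d),\qquad w_b\ge1,
\]
such that, for a frame $X_{i,a}$ of $D$, the fields $\rho\,\Lambda_\rho^*X_{i,a}$ converge in $C^\infty_\loc(\R^d)$ as $\rho\to0$. The limits $\hat X_{i,a}$ are the corresponding left-invariant fields on the nilpotent group whose Lie algebra is the symbol algebra of $D$ at $p$.

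\begin{prop}\label{P:small}
Let $\eps$ be as in Proposition~\ref{P:flow}. For large $j$, no nonzero symmetry of $\cF^j$ has a flow that is $\eps$-small on $\R$.
\end{prop}

\begin{proof}
Suppose otherwise, and pass to a subsequence of such symmetries $\xi_j$. By Proposition~\ref{P:flow}(a), $\phi_j^t\to\id$ uniformly on $\R\times W_0$. By Corollary~\ref{C:finite}, the zero set of each $\xi_j$ is nowhere dense. Baire's theorem gives a regular point $p\in W_0$ with $\xi_j(p)\ne0$ for all $j$.

Take the frame $X_{i,a}$ of \S\ref{S:balls}, and let $\hat F_i$ be spanned by the $\hat X_{i,a}$. These fields commute for fixed $i$, and the Levi bracket of $\bigoplus_i\hat F_i$ is that of $D$ at $p$. So $\hat\cF=(\hat F_1,\ldots,\hat F_r)$ is a nondegenerate split distribution on $\R^d$. Since $F_i^j\subset D$, it is spanned near $p$ by fields $X_{i,a}+\sum_{l,b}c^{\,l,b}_{j,i,a}X_{l,b}$ whose coefficients tend to zero uniformly. Therefore
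\begin{equation}\label{E:zoom}
\Lambda_{\rho_j}^*\cF^j\to\hat\cF\qquad\mbox{for every sequence }\rho_j\to0 .
\end{equation}

Let $\hat W_0\Subset\hat W\Subset\hat M$ be the balls of radii $\frac34$, $1$ and $2$ in $\R^d$. Let $\hat\eps$ be the constant of Proposition~\ref{P:flow} for $\hat\cF$ and these sets. Call $\rho$ \emph{good for $j$} if the flow $\Lambda_\rho^{-1}\circ\phi_j^t\circ\Lambda_\rho$ is $\hat\eps$-small on $\R$, with respect to $\hat W$.

Each fixed small $\rho$ is good for all large $j$, because $\phi^t_j\to\id$ uniformly on $\R\times W_0$. For fixed $j$, no sufficiently small $\rho$ is good, because the flow moves $p$. Hence there are $\rho_j\to0$ such that $\rho_j$ is good for $j$ but $\rho_j/2$ is not.

By \eqref{E:zoom} and Proposition~\ref{P:flow}(a), the flows rescaled by $\rho_j$ converge to the identity uniformly on $\R\times\hat W_0$. Now $\Lambda_{\rho_j/2}=\Lambda_{\rho_j}\circ\Lambda_{1/2}$, and $\Lambda_{1/2}$ maps the closure of $\hat W$ into $\hat W_0$. So $\rho_j/2$ is good for large $j$, a contradiction.
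\end{proof}

\subsection{Proof of the main results}

We use the Borsuk--Ulam theorem in the following form \cite[\S4]{Dei}. If $O\subset\R^{k+1}$ is a bounded open set with $0\in O=-O$, then every odd continuous map $\partial O\to\R^k$ has a zero.

\begin{proof}[Proof of Theorem~\ref{T:main2}]
By Corollary~\ref{C:finite}, $k=\dim\sym(\cF)$ is finite. Exhaust $M$ by connected, relatively compact open sets. Their symmetry algebras are finite-dimensional and the restriction maps are injective, so these algebras stabilize. We can therefore choose $W_0\Subset W\Subset M$ with $\dim\sym(\cF|_{W_0})=k$.

Choose points $z_1,\ldots,z_k\in W_0$, and coordinate functions $\ell_1,\ldots,\ell_k$ from our fixed charts, such that $\xi\mapsto(\ell_a(\xi(z_a)))_a$ is an isomorphism $\sym(\cF|_{W_0})\to\R^k$. For small $\eta>0$, every $\xi\in\sym(\cF|_{W_0})$ then satisfies
\begin{equation}\label{E:eta}
|\ell_a(\xi(z_a))|\le\eta\,|\xi(z_a)|\ \mbox{ for all } a\quad\Longrightarrow\quad\xi=0 .
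\end{equation}
Take $\eps$ from Proposition~\ref{P:flow} for this $\eta$.

Suppose that, for infinitely many $j$, there is a subspace $\mathfrak v_j\subset\sym(\cF^j)$ of dimension $k+1$. Let $O_j$ be the set of $\xi\in\mathfrak v_j$ whose flow $\phi_\xi^t$ is defined on $[-1,1]\times\overline W$ and has largest displacement less than $\eps$ there. This set is open, symmetric, and star-shaped about $0$. On $\partial O_j$, the flow is still defined on $[-1,1]\times\overline W$, and its largest displacement is exactly $\eps$.

For large $j$, the set $O_j$ is bounded. Otherwise $\overline{O_j}$ would contain a line through $0$, and the corresponding flow would be $\eps$-small on $\R$, contrary to Proposition~\ref{P:small}. The map
\[
\partial O_j\to\R^k,\qquad\xi\mapsto\Big(\ell_a\big(\phi_\xi^1(z_a)-\phi_\xi^{-1}(z_a)\big)\Big)_{a=1}^k ,
\]
is continuous and odd. Let $\xi_j\in\partial O_j$ be a zero of it.

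Apply Proposition~\ref{P:flow}(b) to the $\xi_j$. The limits satisfy $\ell_a(\psi^1(z_a)-\psi^{-1}(z_a))=0$ for all $a$. By \eqref{E:xi} and \eqref{E:eta}, the limiting symmetry is zero. So, along a subsequence, $\phi_j^t\to\id$ uniformly on $[-1,1]\times W_0$. By Proposition~\ref{P:prop}, the same holds on $[-1,1]\times\overline W$. But the largest displacement there equals $\eps$, a contradiction.
\end{proof}

By \S\ref{S:ODE}, this also proves Theorem~\ref{T:main}.

\begin{proof}[Proof of Corollary~\ref{C:gap}]
The topology is metrizable, so (a) and (c) follow from Theorem~\ref{T:main} and the definition of $\fS$. For (b), let trivializable equations $\cE_j$ converge to $\cE$, and restrict to a ball $B\subset\cU$. The local symmetries of $\cE_j$ form a locally constant sheaf of rank $\fM$, so $\dim\sym(\cE_j|_B)=\fM$. Theorem~\ref{T:main} gives $\dim\sym(\cE|_B)\ge\fM$. Only trivializable equations attain $\fM$; see \cite[\S2.2]{KeT}, and \cite{Olv} for $n=m=1$. Hence $\cE|_B$ is trivializable.
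\end{proof}

\begin{rem}
If the $\xi_j$ preserve a further fixed smooth foliation, then so do the maps $\psi^t$ and the limiting symmetry. The same proof therefore gives Theorem~\ref{T:main} for the algebras of point symmetries of scalar ODEs, and for algebras of fibre-preserving symmetries.
\end{rem}

\begin{rem}
Our proof compares dimensions only, and does not relate the Lie brackets of $\sym(\cF^j)$ and $\sym(\cF)$. The assumption that $D$ is fixed is automatic for the equations above. It is used only in Proposition~\ref{P:small}, and we do not know whether it can be dropped.
\end{rem}

\appendix
\section{Rapidly oscillating equations}\label{S:osc}

For ODEs, the right-hand sides need not converge at all.

\begin{thm}\label{T:osc}
Let $\cE_j$ and $\cE$ be smooth ODEs \eqref{E:ODE} on $\cU$. Suppose that the $\ff_j$ are locally uniformly bounded. Suppose also that the flows of their total derivatives converge to the flow of the total derivative of $\cE$, uniformly on compact subsets of its domain. Then $\dim\sym(\cE_j)\le\dim\sym(\cE)$ for all sufficiently large $j$.
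\end{thm}

\begin{proof}
In \S\ref{S:balls}, take $\sigma=t$, up to an additive constant, for the foliation $E$. The maps $T^{s,j}$ for $E_j$ are then the flows of the total derivatives, and $V$ does not vary. So \eqref{E:conv} holds, and \S\S\ref{S:split}--\ref{S:flows} apply unchanged.

It remains to replace the dilations in the proof of Proposition~\ref{P:small}. Let $p$ be the $n$-jet at $t_0$ of a polynomial map $\mathbf P$ of degree at most $n$. Let $\Lambda_\rho$ be the $n$-th prolongation of
\[
(t,\bu)\mapsto\big(t_0+\rho t,\ \mathbf P(t_0+\rho t)+\rho^{\,n+1/2}\bu\big).
\]
Then $\Lambda_\rho(0)=p$, and $\Lambda_\rho\to p$ locally uniformly as $\rho\to0$. The pullback of $\cE_j$ is
\[
\bu^{(n+1)}=\rho^{1/2}\,\ff_j\circ\Lambda_\rho .
\]
Since the $\ff_j$ are locally uniformly bounded, \eqref{E:zoom} holds, with $\hat\cF$ the split distribution of the trivial ODE. Finally, $\Lambda_{\rho/2}=\Lambda_\rho\circ S$ for a fixed diagonal linear map $S$ of norm $2^{-1/2}<\frac34$. The rest of \S\ref{S:dim} applies, with $S$ in place of $\Lambda_{1/2}$.
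\end{proof}

For example, let $\ff_j=\mathbf g(jt,t,\bu,\ldots,\bu^{(n)})$, where $\mathbf g$ is smooth and periodic in its first argument, and let $\ff$ be the mean of $\mathbf g$ over a period. The flows converge by the classical averaging theorem. So the averaged equation has at least as many symmetries as each sufficiently rapidly oscillating one.

\end{document}
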